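# A short proof of Hossain's characterization of forking in regular ordered abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hossain characterized forking, dividing and invariance in regular ordered abelian groups by explicit conditions on intervals and congruences. We give a short proof of the full theorem. Its main step, previously proved with valuations and normal forms, becomes a pigeonhole argument on the powers of one automorphism. Apart from basic model theory, the only result used without proof is quantifier elimination.

## 1. Introduction

### The theorem

An ordered abelian group $M$ is *regular* if, for every $k\ge1$, every interval with at least $k$ elements meets $kM$ [RZ]. We assume $M\neq0$, since the theorem is trivial otherwise. Let $\mathbf 1$ be the least positive element of $M$ if there is one, and let $\mathbf 1=0$ if $M$ is dense.

For a subgroup $D$, write $\mathbb QD$ for its span in the ordered divisible hull $\mathbb QM$. Call $D$ *special* if $\mathbf 1\in D=M\cap\mathbb QD$. The letter $q$ always denotes a prime power $l^N$ with $N\ge1$, and $x\equiv y\pmod q$ means $x-y\in qM$. Since $l^iM/l^{i+1}M\cong M/lM$, the group $M/qM$ is finite exactly when $M/lM$ is.

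**Theorem** (Hossain [H1]). *Let $M$ be a regular ordered abelian group, let $A,B\subseteq M$, and let $c\in M^n$. Suppose that $M$ is $\kappa$-saturated and strongly $\kappa$-homogeneous, where $\kappa>\max(|A\cup B|,2^{\aleph_0})$. Let $A'$ and $B'$ be the special subgroups generated by $A$ and $A\cup B$, and let $C$ be the subgroup generated by the coordinates of $c$. Consider the following conditions.*

1. *Every interval $[u,v]$ with $u,v\in B'$ that meets $C$ also meets $\mathbb QA'$.*
2. *$C\cap(B'+qM)\subseteq A'+qM$ whenever $M/qM$ is infinite.*
3. *$C\subseteq A'+qM$ whenever $M/qM$ is finite.*

*Then the following are equivalent.*

- (a) *$\operatorname{tp}(c/AB)$ does not fork over $A$.*
- (b) *$\operatorname{tp}(c/AB)$ does not divide over $A$.*
- (c) *Conditions (1) and (2) hold.*
- (d) *$\operatorname{tp}(c/AB)$ has an extension in $S_n(M)$ invariant under $\operatorname{Aut}(M^{eq}/A'\cup\operatorname{acl}^{eq}(\emptyset))$.*
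- (e) *$\operatorname{tp}(c/AB)$ has an extension in $S_n(M)$ whose $\operatorname{Aut}(M/A)$-orbit has size less than $\kappa$.*

*Moreover, $\operatorname{tp}(c/AB)$ has an $\operatorname{Aut}(M/A)$-invariant extension in $S_n(M)$ if and only if (1), (2) and (3) hold.*

As usual, types of tuples from the home sort over $M$ and over $M^{eq}$ are identified. Conditions (1) and (2) concern one element of $C$ at a time. Hence $c$ is forking-independent from $B$ over $A$ if and only if every element of $\operatorname{dcl}(Ac)$ is.

This is Theorem 1 of [H1], together with the bounded-orbit clause of its Theorem 8.1. We refer to the arXiv version, where two points of wording need care.

- Condition (2) is printed there as $(C+qM)\cap(B'+qM)=A'+qM$. This must be read with $A'+C$ in place of $C$, since otherwise it fails for $c=0$ whenever $A'\not\subseteq qM$. So read, it is equivalent to (2).
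- Our (3) is the condition $C\subseteq\bigcap_N(A'+l^NM)$ of Theorem 1 there. The variant $C\subseteq A'+\bigcap_Nl^NM$ printed in Theorem 8.1 is too strong, as one sees for discrete $M$ and $A=B=\emptyset$.

### Previous work

Simon [S, Proposition 2.5] described forking for single elements in dp-minimal ordered structures. As Hossain observes, the divisible case over an Archimedean-complete base follows from Haskell–Hrushovski–Macpherson [HHM, Theorem 13.7]. Chernikov and Kaplan [CK] proved that forking equals dividing over models in all $\mathrm{NTP}_2$ theories, but this gives no explicit criterion.

The only proof of the full theorem that I know is Hossain's [H1]; see also [H2, Chapters 3–4]. Its core is the divisible case. There one defines three successively finer valuations and puts $c$ into a normal form adapted to them. One then constructs invariant extensions block by block, treating Archimedean and ramified blocks separately, and glues them using weak orthogonality and tensor products. That analysis also classifies all the invariant extensions, a further result which we do not reprove.

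### What is new

The contribution is the proof that the explicit conditions are sufficient. By compactness, its main step is to show that a certain polyhedron $P$ is not covered by $r$ "slabs", each of which divides. We do this in three moves.

- One automorphism $g$ moves all $r$ slabs off themselves (Lemma 1).
- By Farkas' lemma, $P\cap gP\cap\dots\cap g^rP$ contains a point $y$ (Lemma 2).
- The $r+1$ points $y,g^{-1}y,\dots,g^{-r}y$ lie in $P$, and each slab contains at most one of them.

This replaces the use of Sections 2–4 of [H1]. The congruences of infinite index are then handled together by one application of Neumann's separation lemma, and dense and discrete groups are treated at once.

The idea of making one sequence witness the dividing of several formulas comes from Kim's lemma [K] and from [CK], although we use no result of either paper. The one-variable facts in Section 3 and the necessity of the conditions are essentially as in [H1]. We prove them in full.

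### Tools

**Quantifier elimination** (Presburger in the discrete case, Weispfenning [W] in general). *The complete theory of a regular ordered abelian group eliminates quantifiers in the language with $+,-,0,\mathbf 1,<$ and the congruences modulo prime powers.*

Thus every formula over a special subgroup $D$ is equivalent to a Boolean combination of *atomic* formulas
$$f(x)<m,\qquad f(x)=m,\qquad f(x)\equiv m\pmod q,$$
where $m\in D$ and $f$ is a linear form with integer coefficients.

We also use two classical lemmas, whose short proofs are recalled in the appendix.

**Farkas' lemma** (strict version, see [C]). *Let $V\ne0$ be an ordered $\mathbb Q$-vector space. Consider a finite system $f_j(x)<b_j$, where the $f_j$ are rational linear forms and $b_j\in V$. If it has no solution in $V^n$, there are rationals $\lambda_j\ge0$, not all zero, with $\sum\lambda_jf_j=0$ and $\sum\lambda_jb_j\le0$.*

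**Neumann's separation lemma** [N, BBMN]. *Let a group act on a set, and let $S,T$ be finite subsets. If every point of $S$ has an infinite orbit, then $gS\cap T=\emptyset$ for some group element $g$.*

## 2. Polyhedra and slabs

This section uses no model theory. Let $V\neq0$ be an ordered $\mathbb Q$-vector space with subspaces $E\subseteq F$. Let $G$ be a group of order-preserving linear automorphisms of $V$ fixing $E$ pointwise. It acts coordinatewise on $V^n$, and $f(gx)=gf(x)$ for every rational linear form $f$.

A *gap* (of $E$) is an interval $[u,v]$, with $u\le v$ in $V$, that is disjoint from $E$. If $I$ is a gap and $g\in G$, each point of $E$ lies on the same side of $gI$ as of $I$. Therefore:

> $(*)$ The convex hull of finitely many $G$-translates of a gap is a gap.

We assume that each single gap can be moved off itself:

> $(\mathrm H)$ For every gap $[u,v]$ there is $h\in G$ with $hu>v$.

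**Lemma 1.** *For any gaps $I_1,\dots,I_r$ there is $g\in G$ such that $gI_i\cap I_i=\emptyset$ for all $i$.*

*Proof.* We use induction on $r$, the case $r=0$ being trivial. Write $I_r=[u,v]$ and choose $h\in G$ with $hu>v$. For $i<r$, the convex hull $J_i$ of $h^{-1}I_i\cup I_i\cup hI_i$ is a gap by $(*)$. By induction, choose $g$ with $gJ_i\cap J_i=\emptyset$ for all $i<r$.

Both $g$ and $hgh$ move $I_i$ off itself for $i<r$, the latter because
$$hghI_i\cap I_i=h\,(ghI_i\cap h^{-1}I_i)\subseteq h\,(gJ_i\cap J_i)=\emptyset .$$
If $gv<u$, then $g$ also moves $I_r$ off itself. If $gv\ge u$, then $hgh$ does, because
$$hghu>hgv\ge hu>v.\qquad\square$$

Now fix a polyhedron
$$P=\{x\in V^n: f_j(x)<b_j\text{ for all }j\in J\},$$
where $J$ is finite, the $f_j$ are rational linear forms, and $b_j\in F$. Assume that $P$ contains a point $c$ with the following property:

> $(\mathrm I)$ If $f$ is a rational linear form and $u\le f(c)\le v$ with $u,v\in F$, then $[u,v]$ meets $E$.

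**Lemma 2.** *For all $g\in G$ and $r\ge0$, we have $P\cap gP\cap\dots\cap g^rP\ne\emptyset$.*

*Proof.* Put $J^+=\{j:gb_j\ge b_j\}$ and $J^-=J\setminus J^+$. Each sequence $(g^tb_j)_{t\ge0}$ is monotone, so the intersection is defined by
$$f_j(x)<b_j\quad(j\in J^+),\qquad f_j(x)<g^rb_j\quad(j\in J^-).$$
Suppose that it is empty. Take multipliers $\lambda_j$ from Farkas' lemma, and put
$$f=\sum_{j\in J^+}\lambda_jf_j=-\sum_{j\in J^-}\lambda_jf_j,\qquad v=\sum_{j\in J^+}\lambda_jb_j,\qquad u=-\sum_{j\in J^-}\lambda_jb_j .$$
The inequality in Farkas' lemma reads $v\le g^ru$.

Since $c\in P$, we have $u\le f(c)\le v$. Some $\lambda_j$ is positive, so one of these two inequalities is strict, and $u<v$. By $(\mathrm I)$ there is $a\in E\cap[u,v]$. As $g$ fixes $a$,
$$v\le g^ru\le a\le v .$$
Hence $g^ru=a=v$, and so $u=g^{-r}a=a=v$, a contradiction. $\square$

**Proposition 3.** *For any gaps $I_1,\dots,I_r$ and rational linear forms $f'_1,\dots,f'_r$, some point of $P$ lies in none of the slabs $S_i=\{x:f'_i(x)\in I_i\}$.*

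*Proof.* Take $g$ from Lemma 1. Each $gI_i$ lies entirely on one side of $I_i$, and $g$ preserves the order. So for each $i$ the intervals $I_i,gI_i,g^2I_i,\dots$ are pairwise disjoint.

By Lemma 2 there is $y$ with $g^{-t}y\in P$ for $t=0,\dots,r$. Now $g^{-t}y\in S_i$ means $f'_i(y)\in g^tI_i$, and for each $i$ this happens for at most one $t$. There are $r$ slabs and $r+1$ values of $t$, so some $g^{-t}y$ lies in no slab. $\square$

## 3. Moving one element of a regular group

Let $M$ be as in the theorem and put $V=\mathbb QM$. Automorphisms of $M$ extend uniquely to $V$. We need two observations, valid for every integer $k\ge1$.

> (R1) Every interval $(u,v)$ of $V$ with $v-u>k\mathbf 1$ meets every coset of $kM$ in $M$.
>
> (R2) If $D$ is special, $a\in\mathbb QD$ and $v\in V\setminus\mathbb QD$, then $|v-a|>k\mathbf 1$.

For (R1), translate so that the coset is $kM$, and choose $s\ge1$ with $su,sv\in M$. The interval $(su,sv)$ contains at least $sk$ elements of $M$. By regularity it contains some $skm$ with $m\in M$, and then $km\in(u,v)$.

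For (R2), note that every element of $V$ of absolute value at most $k\mathbf 1$ lies in $\mathbb Q\mathbf 1\subseteq\mathbb QD$.

**Lemma 4.** *Let $D$ be a special subgroup with $|D|<\kappa$, and let $q=l^N$.*

- (i) *For every gap $[u,v]$ of $\mathbb QD$, some $h\in\operatorname{Aut}(M/D)$ satisfies $hu>v$.*
- (ii) *If $e,e'\in M\setminus(D+qM)$ and $e-e'\in l^{N-1}M$, some $h\in\operatorname{Aut}(M/D)$ satisfies $he\equiv e'\pmod{lq}$.*
- (iii) *If $M/qM$ is infinite and $e\in M\setminus(D+qM)$, the coset $e+qM$ has an infinite orbit under $\operatorname{Aut}(M/D)$.*

*Proof.* Suppose we are given $v\in M\setminus D$ and an element $e_\pi\in M$ for each prime $\pi$. We claim that there is $w\in M$ such that:

- $w>v$, and $w$ lies in the same cut over $\mathbb QD$ as $v$;
- for every $\pi$, we have $w\equiv e_\pi$ modulo all powers of $\pi$.

By the Chinese remainder theorem, any finitely many of these requirements hold as soon as $w$ lies in a suitable coset of some $kM$ and in an interval $(v,a)$, where $v<a\in\mathbb QD\cup\{+\infty\}$. Such an element exists by (R2) and (R1). The claim follows by saturation.

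(i) After multiplying by a positive integer, we may assume $u,v\in M$. Apply the claim with $e_\pi=u$ for all $\pi$. Then $w$ and $u$ satisfy the same atomic formulas over $D$. By quantifier elimination and homogeneity, some $h\in\operatorname{Aut}(M/D)$ sends $u$ to $w>v$.

(ii) Apply the claim with $v=e$, $e_l=e'$, and $e_\pi=e$ for $\pi\ne l$. As in (i), it suffices to show that $w$ and $e$ satisfy the same atomic formulas over $D$. This reduces to showing that $e$ and $e'$ agree on every formula
$$l^js\,x\equiv a\pmod{l^K},\qquad a\in D,\ j\ge0,\ s\in\mathbb Z\setminus l\mathbb Z .$$
If $K<j+N$, they agree because $l^j(e-e')\in l^KM$. If $K\ge j+N$, neither satisfies the formula. Indeed, if $x$ is a solution, then $a=l^ja'$ with $a'\in M\cap\mathbb QD=D$, and $sx\equiv a'\pmod q$. As $s$ is invertible modulo $q$, this gives $x\in D+qM$.

(iii) By saturation, $l^{N-1}M/qM\cong M/lM$ has at least $\kappa$ elements. So infinitely many cosets of $qM$ inside $e+l^{N-1}M$ miss $D$. By (ii), they all lie in the orbit of $e+qM$. $\square$

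## 4. Proof of the theorem

Since $A'\subseteq\operatorname{dcl}(A)$ and $B'\subseteq\operatorname{dcl}(AB)$, we may assume $A=A'$ and $B=B'$. We apply Section 2 with
$$V=\mathbb QM,\qquad E=\mathbb QA,\qquad F=\mathbb QB,\qquad G=\operatorname{Aut}(M/A).$$
Hypothesis $(\mathrm H)$ is Lemma 4(i). Clearing denominators shows that (1) implies $(\mathrm I)$. From now on, linear forms have integer coefficients.

Call a formula over $M$ *bad* if it is of one of the following two kinds:

- $u\le f(x)\le v$, where $[u,v]$ is a gap;
- $f(x)\equiv m\pmod q$, where $M/qM$ is infinite and $m\notin A+qM$.

Conditions (1) and (2) say exactly that $\operatorname{tp}(c/B)$ contains no bad formula.

**Lemma 5.** *Assume (1) and (2), and assume that $f(c)\notin A$ for every form $f\ne0$. Then $\operatorname{tp}(c/B)$ extends to a type $p\in S_n(M)$ containing no bad formula.*

*Proof.* Fix $\varphi\in\operatorname{tp}(c/B)$ and finitely many bad formulas. By compactness, it suffices to find $d\in M^n$ that satisfies $\varphi$ and none of these bad formulas.

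*Avoiding the congruences.* Let $f(x)\equiv m\pmod q$ be one of the given bad congruences. If $f(c)\in B+qM$, then $f(c)\in A+qM$ by (2), so no $B$-conjugate of $c$ satisfies this congruence. Otherwise $f(c)+qM$ has an infinite orbit under $\operatorname{Aut}(M/B)$, by Lemma 4(iii).

Apply Neumann's lemma to the action of $\operatorname{Aut}(M/B)$ on the disjoint union of the sets $M/qM$. Take for $S$ the cosets $f(c)+qM$ arising in the second case, and for $T$ the corresponding cosets $m+qM$. We obtain a $B$-conjugate of $c$ that satisfies none of the given congruences. Replace $c$ by this conjugate, which does not change $\operatorname{tp}(c/B)$.

Condition (1), applied to one-point intervals, shows that $f(c)\notin B$ for every $f\neq0$. So by quantifier elimination there are an integer $k\ge1$ and finitely many inequalities $f_j(x)<b_j$ satisfied by $c$, with $f_j\ne0$ and $b_j\in B$, having the following property. Every $d\in c+kM^n$ that satisfies these inequalities satisfies $\varphi$ and none of the given congruences.

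*Avoiding the intervals.* Let the remaining bad formulas be $u_i\le f'_i(x)\le v_i$. Choose an integer $L\ge1$ bounding the sum of the absolute values of the coefficients of each $f_j$ and each $f'_i$. Put $\delta=Lk\mathbf 1\in A$.

By (R2), we have $f_j(c)<b_j-\delta$, and each $[u_i-\delta,v_i+\delta]$ is a gap. Proposition 3 therefore gives $y\in V^n$ with
$$f_j(y)<b_j-\delta\ \text{ for all }j,\qquad f'_i(y)\notin[u_i-\delta,\,v_i+\delta]\ \text{ for all }i .$$

*Rounding.* These are finitely many strict inequalities. They remain true with $\delta+L\varepsilon$ in place of $\delta$, for a small enough $\varepsilon>0$ in $V$. By (R1), choose $d\in c+kM^n$ with each coordinate within $k\mathbf 1+\varepsilon$ of the corresponding coordinate of $y$. Passing from $y$ to $d$ changes the value of each $f_j$ and each $f'_i$ by at most $\delta+L\varepsilon$. Thus $f_j(d)<b_j$ and $f'_i(d)\notin[u_i,v_i]$ for all $i,j$, as required. $\square$

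**Lemma 6.** *Suppose that $p\in S_n(M)$ contains no bad formula, and let $g\in G$. Then $p$ and $gp$ agree on all atomic formulas, except possibly on congruences modulo those $q$ for which $M/qM$ is finite.*

*Proof.* We show that $p$ contains such a formula with parameter $m$ if and only if it contains the same formula with parameter $gm$.

Consider $f(x)<m$ or $f(x)=m$. If $m\in A$, then $gm=m$. Otherwise the closed interval between $m$ and $gm$ is a gap by $(*)$. So $p$ places $f(x)$ strictly below both $m$ and $gm$, or strictly above both.

Consider $f(x)\equiv m\pmod q$ with $M/qM$ infinite. If $m\in A+qM$, then $gm\equiv m\pmod q$. Otherwise the formula and its image under $g$ are both bad, so neither is in $p$. $\square$

We can now prove all the assertions of the theorem.

**(c) implies (d), and (1)–(3) give a $G$-invariant extension.** Let $c'$ be a maximal subtuple of $c$ that is linearly independent modulo $\mathbb QA$. Each of (1)–(3) passes from $c$ to $c'$. Also, $c$ is the image of $c'$ under an $A$-definable map, and pushing a type forward along this map preserves invariance under any subgroup of $G$. So we may assume $c=c'$ and take $p$ from Lemma 5.

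By Lemma 6 and quantifier elimination, to prove $gp=p$ for some $g\in G$ we need only consider congruences modulo $q$ with $M/qM$ finite. The elements of such a quotient lie in $\operatorname{acl}^{eq}(\emptyset)$. Hence $gp=p$ whenever $g$ fixes $\operatorname{acl}^{eq}(\emptyset)$ pointwise, which proves (d).

Suppose that (3) also holds. For each such $q$ and each form $f$, the type $p$ contains a formula $f(x)\equiv a\pmod q$ with $a\in A$. This formula also lies in $gp$, and it decides every formula $f(x)\equiv m\pmod q$. Hence $gp=p$ for all $g\in G$.

**(d) implies (e).** The set $\operatorname{acl}^{eq}(\emptyset)$ is countable, so its pointwise stabilizer has index at most $2^{\aleph_0}<\kappa$ in $G$.

**(e) implies (a).** This is standard. Suppose that $\operatorname{tp}(c/B)$ forks over $A$, and let $p\in S_n(M)$ extend it. By saturation, $p$ contains a formula $\psi(x,m)$ that divides over $A$. Also by saturation, $M$ contains $A$-conjugates $(m_i)_{i<\kappa}$ of the tuple $m$ such that the family $(\psi(x,m_i))_{i<\kappa}$ is $k$-inconsistent for some $k$. Each of these formulas lies in a $G$-conjugate of $p$, and each conjugate contains fewer than $k$ of them. So the orbit of $p$ has size at least $\kappa$.

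**(a) implies (b).** This is immediate from the definitions.

**(b) implies (c).** It suffices to show that every bad formula divides over $A$. For a gap $I$, Lemma 4(i) gives $h\in G$ such that $I,hI,h^2I,\dots$ are pairwise disjoint. For a bad congruence, Lemma 4(iii) gives infinitely many conjugates of the coset $m+qM$, and distinct cosets are disjoint. In both cases the formula has an infinite sequence of pairwise inconsistent $A$-conjugates, so it divides over $A$.

**A $G$-invariant extension forces (1)–(3).** Let $p$ be such an extension. Then (e) holds, and hence so do (1) and (2).

Suppose that (3) fails, say $f(c)\notin A+qM$ with $q=l^N$ and $M/qM$ finite. Since $M/lqM$ is finite, $p$ contains $f(x)\equiv e\pmod{lq}$ for some $e\in M$. As $p$ extends $\operatorname{tp}(c/A)$, we have $e\notin A+qM$. In particular $M\ne lM$, so there is $z\in qM\setminus lqM$. Lemma 4(ii), with $e'=e+z$, gives $h\in G$ such that $he\not\equiv e\pmod{lq}$. Thus $hp\ne p$, a contradiction.

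This completes the proof of the theorem. $\blacksquare$

## Appendix: the two classical lemmas

*Proof of Farkas' lemma* (Fourier–Motzkin elimination). We use induction on $n$. If $n=0$, some $b_j$ is at most $0$, and we are done.

If $n>0$, multiply the inequalities by positive rationals so that every coefficient of $x_n$ is $0$, $1$ or $-1$. Form a system in $x_1,\dots,x_{n-1}$ by keeping the inequalities with coefficient $0$, and adding each one with coefficient $1$ to each one with coefficient $-1$. These sums say that every lower bound on $x_n$ is less than every upper bound. Since $V$ is dense without endpoints, any solution of the new system extends to a solution of the old one.

So the new system has no solution, and induction provides multipliers for it. Each new inequality is a nontrivial nonnegative combination of old ones, which gives the required $\lambda_j$. $\square$

*Proof of Neumann's lemma.* We use induction on $|S|$, for all $T$ at once. The case $S=\emptyset$ is trivial. Pick $s\in S$. Replacing $S$ by a translate, we may assume $s\notin T$. For each $t\in T$ in the orbit of $s$, choose $g_t$ with $g_ts=t$. By induction, choose $g$ such that $g(S\setminus\{s\})$ misses $T\cup\bigcup_tg_tT$. If $gs\notin T$, then $g$ works. If $gs=t\in T$, then $g_t^{-1}g$ works. $\square$
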